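\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\err}{err}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Lc}{\mathcal L_{h,\kappa}}
\newcommand{\Sc}{\mathcal S_h}
\newcommand{\Nc}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Exponential protection of dissipative GKP qubits\\ against polynomial noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Gottesman--Kitaev--Preskill code stabilized by modular dissipation and exposed to Lindblad noise of strength $\kappa$ that is polynomial of degree $d$ in the quadratures. For every code lattice and every such noise, we prove that a suitable photon number gives a logical lifetime of at least $\exp(c\kappa^{-1/d})$. This covers photon loss, dephasing and the Kerr effect, for which the evidence was numerical. For the square and hexagonal qubits we also determine the exact exponent of the logical error rate at weak noise, and we show that the order of our exponent is optimal for photon loss and for the Kerr effect.
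\end{abstract}

\section*{Introduction}

This paper concerns the master equation
\[
\frac{\mathrm d\rho}{\mathrm dt}=\Lc(\rho),\qquad
\Lc=\Sc+\kappa\Nc,\qquad \Sc=\sum_{v\in V}D[L_v],
\]
on $\mathcal H=L^2(\R^n)$, where $D[L](\rho)=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$ and
\begin{equation}\label{eq:L}
L_v=e^{-h|v|^2/2}\,e^{iv\cdot z}\,(1-h\,v\cdot Jz)-1 .
\end{equation}
The vector $z=(q,p)$ collects the $2n$ quadratures, with $[z_i,z_j]=iJ_{ij}$. The operators $e^{iv\cdot z}$, $v\in V$, are stabilizers of a Gottesman--Kitaev--Preskill (GKP) code~\cite{gkp}. The small parameter $h>0$ makes the energy of the code finite: code states contain of order $1/h$ photons. The noise is
\[
\Nc(\rho)=-i[H,\rho]+\sum_jD[Q_j](\rho),
\]
where $H$ is a Hermitian polynomial in $z$ of degree at most $d$, the finitely many $Q_j$ are polynomials of degree at most $d/2$, and $d\geq2$. Photon loss, thermal noise and detuning have $d=2$. Dephasing, two-photon loss and the Kerr effect have $d=4$.

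Unlike a cat qubit, a GKP qubit is meant to resist both bit flips and phase flips. Experiments stabilize it through repeated interactions with an ancilla~\cite{campagne,royer,sivak}. Sellem et al.\ introduced a continuous-time stabilization in~\cite{sellem22}, and in~\cite{sellemprx} they proposed the simpler dissipators~\eqref{eq:L} together with a circuit that realizes them. (Their parameters are $\eta=|v|$ and $\epsilon=h\eta$.) On the basis of simulations, they suggested that these dissipators suppress the errors caused by \emph{any} polynomial noise~\cite[Section III\,B]{sellemprx}.

An analysis is available for quadrature noise $\Nc=D[q]+D[p]$ only. In that case periodic observables obey a closed diffusion equation on a torus, and Sellem, Robin, Campagne-Ibarcq and Rouchon~\cite{sellem23} obtain the decoherence rate, with its prefactor, from a Witten Laplacian. They point out that they could not extend the method to other noise, including photon loss, and they leave questions of domains aside. Photon loss is still treated numerically in the recent work~\cite{robin26}. The obstruction is that the noise pushes the modular variables with a force that is unbounded in $z$. Arrhenius laws have been derived for different, thermally protected GKP models~\cite{nathan,cheung}. General noise is covered by the threshold theorem of~\cite{matsuura}, which uses concatenation and active correction.

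We prove exponential suppression for every code and every polynomial noise. The exponent is of order
\begin{equation}\label{eq:E}
E_*=\min\{1/h,\,E_\kappa\},\qquad
E_\kappa=\bigl(h^{d+1}/\kappa^2\bigr)^{1/(d-1)}\in(0,\infty].
\end{equation}
Section~1 expresses the logical error through a variable $\theta$ on a torus. In Section~2 we truncate the dynamics in the Fock basis and bound one photon-number moment whose order grows like $E_*$. This allows a comparison of $\theta$ with a classical diffusion at exponential accuracy, and gives the upper bound (Theorem~\ref{thm:upper}). Section~3 proves two lower bounds for the square and hexagonal qubits. The first identifies the exact exponent when $\kappa\ll h^d$ (Theorem~\ref{thm:sharp}). The second shows that $E_*$ has the optimal order (Theorem~\ref{thm:converse}).

Three techniques come from earlier work. Gondolf, M\"obus and Rouz\'e~\cite{gondolf} use moment inequalities to control bosonic semigroups. Liang and Robin~\cite{liang}, in their proof of bit-flip suppression for cat qubits, establish a Lyapunov inequality below a Fock cutoff and use its weight to bound the truncation error. Exponential test functions are a standard tool for small-noise diffusions~\cite{fw,fengkurtz}.

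\section{Code space and modular variables}

Let $N=\frac12(|z|^2-n)$ be the number operator. Identities between unbounded operators are understood on Schwartz space, and inequalities as quadratic forms there. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms. The constants $c,C>0$ may change from line to line. They never depend on $h$, $\kappa$ or $t$.

A \emph{realization} of $\Lc$ is a strongly continuous semigroup $(\Phi_t)$ of completely positive, trace-nonincreasing maps on the trace class, whose generator agrees with $\Lc$ on finite Fock matrices. Our results hold for every realization, and any lost trace is counted as an error.

\begin{remark}\normalfont
Realizations exist. Let $Z$ run over the jump operators and put $G_0=-i\kappa H-\frac12\sum Z^\dagger Z$. For Schwartz vectors $\xi$, the map $(1-G_0)\xi\mapsto((1+G_0)\xi,(\sqrt2Z\xi)_Z)$ is isometric. Extend it to a contraction $(T,(S_Z)_Z)$ defined on $\mathcal H$. The operator $1+T$ has dense range and is therefore injective. The formulas $G_0(1+T)\xi=(T-1)\xi$ and $Z(1+T)\xi=\sqrt2S_Z\xi$ extend $G_0$ and $Z$. The extended $G_0$ generates a contraction semigroup and satisfies $2\operatorname{Re}\langle\xi,G_0\xi\rangle+\sum\|Z\xi\|^2\leq0$. The minimal semigroup associated with these data~\cite{davies,fagnola} is a realization.
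\end{remark}

Set $W_u=e^{iu\cdot z}$, $T_y=W_{Jy}$, $p_v=v\cdot Jz$ and $A_v=e^{-h|v|^2/2}$. Then
\[
T_y^\dagger zT_y=z+y,\qquad W_v^\dagger p_vW_v=p_v+|v|^2 .
\]
We assume that $V=-V$ is finite and spans $\R^{2n}$, and that the $W_v$, $v\in V$, generate an abelian group containing no scalar other than $1$. Let $\Lambda$ be the lattice generated by $JV$, and put
\[
\Lambda^\perp=\{y:\ v\cdot y\in2\pi\mathbb Z\ \text{ for all }v\in V\}\supset\Lambda,\qquad \T=\R^{2n}/\Lambda .
\]
The ideal code $\mathcal C$ is the space of tempered distributions fixed by all $W_v$, $v\in V$. We assume $\dim\mathcal C\geq2$. The translations by $\Lambda^\perp$ act on $\mathcal C$ as the logical Pauli operators. Let $F\subset\T$ be the Voronoi cell of $\Lambda^\perp$ at $0$. For $\theta\in\T$, $|\theta|$ denotes the distance to $0$.

Two examples have $n=1$ and $\Lambda=2\Lambda^\perp$. For the \emph{square qubit}, $V$ consists of four equally spaced vectors with $|v|^2=4\pi$. For the \emph{hexagonal qubit}, it consists of six equally spaced vectors with $|v|^2=8\pi/\sqrt3$.

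We adjoin a reference system $\overline{\mathcal C}$, on which the dynamics acts trivially. Let $\Omega\in\mathcal C\otimes\overline{\mathcal C}$ be maximally entangled. We use the Zak transform in the following form, which is the subsystem decomposition of~\cite{shaw} written in the Bell basis. Up to a constant factor, the map
\[
g\longmapsto\int g(y)\,T_y\Omega\,\mathrm dy
\]
is unitary from $L^2$ of a fundamental domain of $\Lambda$ onto $\mathcal H\otimes\overline{\mathcal C}$. Let $\theta$ be the $\T$-valued observable given by multiplication by $y$. Each character $e^{iu\cdot\theta}$ is the tensor product of $W_u$ with a unitary on $\overline{\mathcal C}$, and $T_y$ shifts $\theta$ by $y$. In particular, for smooth $f$ on $\T$,
\begin{equation}\label{eq:comm}
e^{iv\cdot\theta}=W_v\quad(v\in V),\qquad [z,f(\theta)]=iJ\nabla f(\theta).
\end{equation}

The initial state is the usual finite-energy code state:
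\[
\rho_0=|\Omega_h\rangle\langle\Omega_h|,\qquad
\Omega_h=\frac{e^{-\Delta N}\Omega}{\|e^{-\Delta N}\Omega\|},\qquad \sinh\Delta=h .
\]
Let $\mu_t$ be the law of $\theta$ in $\rho_t=\Phi_t(\rho_0)$. The standard decoder measures $\theta$ modulo $\Lambda^\perp$ and undoes the shortest compatible translation. It returns $\Omega$ if $\theta\in F$, and an orthogonal Bell state otherwise. Hence the entanglement infidelity of the memory is
\[
\err(t)=1-\mu_t(F).
\]
This quantity accounts for all logical errors, including those of the initial encoding.

\begin{lemma}\label{lem:init}
For small $h$, we have $\|e^{-\Delta N}\Omega\|^2\asymp h^{-n}$ and $\Tr(e^{hN/2}\rho_0)\leq C$, and the density of $\mu_0$ is at most $Ch^{-n}e^{-|\theta|^2/h}$. For the square and hexagonal qubits, $\err(0)\geq e^{-C/h}$.
\end{lemma}
\begin{proof}
The Weyl expansion of the thermal operator is
\begin{equation}\label{eq:weyl}
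e^{-\Delta N}=\bigl(2\pi(1-e^{-\Delta})\bigr)^{-n}\int_{\R^{2n}}e^{-|y|^2/(4\tanh(\Delta/2))}\,T_y\,\mathrm dy .
\end{equation}
So the Zak wave function of $e^{-\Delta N}\Omega$ is a factor of order $h^{-n}$ times a sum over $\ell\in\Lambda$ of the Gaussians $e^{-|\theta+\ell|^2/(4\tanh(\Delta/2))}$, each multiplied by a phase. The sum is at most $C$ times its largest term. On compact subsets of the open Voronoi cell of $\Lambda$, it is asymptotic to the term $\ell=0$. Since $2\tanh(\Delta/2)\leq h$, this gives the norm, the density bound and the last assertion. Finally $h/2\leq\Delta$, and $\Tr(e^{\Delta N}\rho_0)=\|e^{-\Delta N/2}\Omega\|^2/\|e^{-\Delta N}\Omega\|^2\leq C$.
\end{proof}

Define
\[
U(\theta)=\sum_{v\in V}\bigl(1-\cos(v\cdot\theta)\bigr),\qquad
\Sigma=\frac12\sum_{v\in V}vv^{\mathsf T},\qquad s=\|\Sigma\| .
\]
Let $U_h$ and $\Sigma_h$ be the same sums with the extra factors $A_v$ and $A_v^2$, respectively. They differ from $U$ and $\Sigma$ by $O(h)$, and $0\leq\Sigma_h\leq s$. For the two qubit codes, formula~\eqref{eq:diffusion} below is due to~\cite{sellem23}.

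\begin{lemma}[Adjoint generators]\label{lem:adjoint}
For an operator $X$, put $X_v=W_v^\dagger XW_v-X$. Then
\begin{equation}\label{eq:adjoint}
\begin{aligned}
\Sc^*(X)={}&\sum_vA_v^2\Bigl((1-hp_v)X_v(1-hp_v)-\tfrac{h^2}2[p_v,[p_v,X]]\Bigr)\\
&+h\sum_vA_vW_v\Bigl(X_v\bigl(p_v+\tfrac12|v|^2\bigr)+[X,p_v]\Bigr).
\end{aligned}
\end{equation}
For a smooth function $f$ of $\theta$,
\begin{align}
\Sc^*(f)&=h\bigl(-\nabla U_h\cdot\nabla f+h\,\Sigma_h:\nabla^2f\bigr),\label{eq:diffusion}\\
\Nc^*(f)&=\sum_{1\leq|\alpha|\leq d}(\partial^\alpha f)\,Z_\alpha .\label{eq:noise}
\end{align}
Here $Z_\alpha$ is a polynomial in $z$ of degree at most $d-|\alpha|$, and $Z_{e_j}=\Nc^*(z_j)$.
\end{lemma}
\begin{proof}
With $K_v=L_v+1$ we have $D[L_v]^*(X)=D[K_v]^*(X)-\frac12[X,K_v-K_v^\dagger]$. The terms $D[K_v]^*(X)$ give the first line of~\eqref{eq:adjoint}. The identity $K_v-K_{-v}^\dagger=-hA_vW_v(2p_v+|v|^2)$ and the symmetry of $V$ give the second.

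For $X=f$, equation~\eqref{eq:comm} gives $X_v=0$ and $[f,p_v]=iv\cdot\nabla f$, whence~\eqref{eq:diffusion}. For~\eqref{eq:noise}, move $f$ to the left in each term of $\Nc^*(f)$. Each commutator trades a factor $z$ for a derivative. The coefficient of $f$ itself is $\Nc^*(1)=0$. The same calculation with $z_j$ in place of $f$ identifies $Z_{e_j}$.
\end{proof}

\section{Noisy Lindbladian $\Lc$ and truncated dynamics}

\subsection{Main result}

\begin{theorem}[Exponential suppression of logical errors]\label{thm:upper}
For every code $V$ and every polynomial noise $\Nc$, there exist $h_0,c,C>0$ such that, for all $h\in(0,h_0]$, $\kappa\geq0$ and $t\geq0$,
\[
\err(t)\leq C(1+t)\,e^{-cE_*},
\]
with $E_*$ as in~\eqref{eq:E}. In particular, for small $\kappa>0$ the choice $h=\kappa^{1/d}$ gives
\[
\err(t)\leq C(1+t)\exp\bigl(-c\,\kappa^{-1/d}\bigr).
\]
\end{theorem}

The noise may dominate the stabilization at high energy. We first show that high energies are reached with exponentially small probability, and then treat the noise as a small perturbation of the diffusion~\eqref{eq:diffusion}.

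\subsection{Polynomial weight}

For real parameters $\varrho\geq k\geq1$, define
\[
Y=(1+N/\varrho^2)^{1/2},\qquad \nu=k/\varrho\leq1 .
\]
All exponents of $Y$ below are bounded in absolute value by a fixed multiple of $k$. We write $X=O(Y^j)$ if $\|Y^\sigma XY^{-\sigma-j}\|\leq C$ for all such exponents $\sigma$, with $C$ independent of $k$ and $\varrho$. Orders add under products and are preserved by adjoints. A Hermitian operator $X=O(Y^j)$ satisfies $\pm X\leq CY^j$.

\begin{lemma}\label{lem:calculus}
For $u$ in a bounded set and $v\in V$:
\begin{enumerate}
\item[(i)] $z_i=\varrho\,O(Y)$ and $W_u=O(1)$;
\item[(ii)] $[z_i,Y^j]$ and $[W_u,Y^j]$ are $\nu\,O(Y^{j-1})$, and $[z_i,[z_{i'},Y^j]]=\nu^2O(Y^{j-2})$;
\item[(iii)] $W_v^\dagger Y^jW_v-Y^j=\dfrac j{2\varrho^2}\,Y^{j/2-1}p_vY^{j/2-1}+\nu^2O(Y^{j-2})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $Y^j=\gamma(N)$ with $\gamma(x)=(1+x/\varrho^2)^{j/2}$. Since $|j|\leq C\varrho^2$, the ratio $\gamma(x+t)/\gamma(x)$ is bounded above and below for $x\geq0$ and $0\leq t\leq2$. By Taylor's formula, the first two forward differences of $\gamma$ satisfy
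\[
\gamma_1(N)=\frac j{2\varrho^2}Y^{j-2}+\frac{k^2}{\varrho^4}O(Y^{j-4}),\qquad
\gamma_2(N)=\frac{k^2}{\varrho^4}O(Y^{j-4}).
\]
Let $a$ be a fixed linear combination of annihilation operators. Then $\|a\xi\|\leq C\varrho\|Y\xi\|$ and $a\gamma(N)=\gamma(N+1)a$. Also $[a,\gamma(N)]=\gamma_1(N)a$ and $[a,\gamma_1(N)]=\gamma_2(N)a$. These relations and their adjoints prove the assertions about $z_i$.

It follows that $\frac{\mathrm d}{\mathrm dt}\|Y^\sigma W_{tu}\xi\|^2\leq C\nu\|Y^\sigma W_{tu}\xi\|^2$, so $W_u=O(1)$. The formula $[W_u,Y^j]=i\int_0^1W_{tu}[u\cdot z,Y^j]W_{(1-t)u}\,\mathrm dt$ completes (ii).

For (iii), write $p_v=a+a^\dagger$, so that $-iv\cdot z=a-a^\dagger$. The derivative of $W_{tv}^\dagger Y^jW_{tv}$ at $t=0$ is $\gamma_1(N)a+a^\dagger\gamma_1(N)$, which has the stated form by (ii). The second derivative is $\nu^2O(Y^{j-2})$ on $[0,1]$. Taylor's formula concludes the proof.
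\end{proof}

By (i), a trigonometric polynomial $\varphi(\theta)$ is $O(1)$. Exponentiating $Y^k\varphi Y^{-k}$, we get
\begin{equation}\label{eq:expweight}
\|Y^ke^{x\varphi}Y^{-k}\|\leq e^{C_\varphi|x|},\qquad x\in\R .
\end{equation}

\begin{lemma}\label{lem:lyapunov}
There exists $c_0\in(0,1]$ such that, for small $h$, $1\leq k\leq c_0/h$ and $\varrho=\sqrt{k/h}$,
\[
\Lc^*(Y^{2k})\leq hk\bigl(-c\,Y^{2k}+C\,Y^{2k-2}\bigr)+C\kappa k\varrho^{d-2}\,Y^{2k+d-2}.
\]
\end{lemma}
\begin{proof}
Here $\nu^2=hk\geq h$ and $hp_v=\nu\,O(Y)$. For $X=Y^{2k}$, Lemma~\ref{lem:calculus} gives
\[
X_v=hY^{k-1}p_vY^{k-1}+\nu^2O(Y^{2k-2}).
\]
Let $\mathcal R$ denote any sum $\nu^2O(Y^{2k-2})+\nu^3O(Y^{2k-1})+\nu^4O(Y^{2k})$. Moving the factors $Y^{k-1}$ outwards with Lemma~\ref{lem:calculus}(ii), we find
\begin{align*}
(1-hp_v)X_v(1-hp_v)&=hY^{k-1}p_v(1-hp_v)^2Y^{k-1}+\mathcal R,\\
hW_vX_v\bigl(p_v+\tfrac12|v|^2\bigr)&=h^2Y^{k-1}p_vW_vp_vY^{k-1}+\mathcal R .
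\end{align*}
The two commutator terms in~\eqref{eq:adjoint} are also of the form $\mathcal R$. Terms that are odd in $v$ cancel in the sum, so
\[
\Sc^*(X)=-h^2Y^{k-1}\sum_vp_v\bigl(2A_v^2-A_v\cos(v\cdot z)\bigr)p_v\,Y^{k-1}+\mathcal R .
\]
For small $h$ we have $2A_v^2-A_v\geq\frac12$. Since $V$ spans $\R^{2n}$, we have $h^2\sum_vp_v^2\geq ch^2N=c\nu^2(Y^2-1)$. Moreover $\mathcal R\leq C\nu^2(Y^{2k-2}+\nu^2Y^{2k})$, and the last term is absorbed when $\nu^2\leq c_0$ is small.

Finally, $\Nc^*(X)=i[H,X]+\frac12\sum_j(Q_j^\dagger[X,Q_j]+[Q_j^\dagger,X]Q_j)$. By the Leibniz rule this is $\nu\varrho^{d-1}O(Y^{2k+d-2})$.
\end{proof}

\subsection{Truncation error}

Take $\varrho=\sqrt{k/h}$ and $R\geq1$, and let $P$ be the finite-rank projection $\one_{\{Y\leq R\}}$. Define
\[
\frac{\mathrm d\tilde\rho_t}{\mathrm dt}=P\Lc(\tilde\rho_t)P,\qquad
\tilde\rho_0=P\rho_0P,\qquad
\mathcal E_t=\Lc(\tilde\rho_t)-P\Lc(\tilde\rho_t)P .
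\]
This finite-dimensional evolution is completely positive and trace-nonincreasing. We write $\langle X\rangle_t=\Tr(X\tilde\rho_t)$, and $\tilde\mu_t$ for the law of $\theta$ in $\tilde\rho_t$. Then
\begin{equation}\label{eq:dynkin}
\frac{\mathrm d}{\mathrm dt}\langle X\rangle_t=\langle\Lc^*(X)\rangle_t-\Tr(X\mathcal E_t).
\end{equation}

\begin{prop}\label{prop:truncation}
After decreasing $c_0$, the following holds for small $h$. If $4\leq k\leq c_0/h$ and $\kappa(R\varrho)^{d-2}\leq c_0h$, then for all $t\geq0$,
\begin{gather*}
\langle Y^{2k}\rangle_t\leq C^k,\qquad \|\mathcal E_t\|_1\leq(C/\sqrt R)^k,\\
\|\rho_t-\tilde\rho_t\|_1+(1-\Tr\tilde\rho_t)\leq(1+t)(C/\sqrt R)^k,
\end{gather*}
where $C$ is independent of $k$ and $R$.
\end{prop}
\begin{proof}
Only the jump terms contribute to $(1-P)\mathcal E_t(1-P)$, which is therefore positive. Since $Y$ commutes with $P$, we get $\Tr(Y^{2k}\mathcal E_t)\geq0$. On the range of $P$, the noise term in Lemma~\ref{lem:lyapunov} is at most $Cc_0hkY^{2k}$. We also have $Y^{2k-2}\leq xY^{2k}+x^{1-k}$ for any $x>0$. For small $c_0$ and $x$, equation~\eqref{eq:dynkin} gives
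\[
\frac{\mathrm d}{\mathrm dt}\langle Y^{2k}\rangle_t\leq hk\bigl(-c\langle Y^{2k}\rangle_t+C^k\bigr).
\]
Since $Y^{2k}\leq2^ke^{hN/2}$, Lemma~\ref{lem:init} bounds the initial value. This proves the first estimate. It also gives $\|\rho_0-\tilde\rho_0\|_1\leq2\|(1-P)\Omega_h\|\leq(C/R)^k$.

The operator $\Lc(\tilde\rho_t)$ is a finite sum of terms $Z\tilde\rho_tZ'^\dagger$. Compression by $P$ changes such a term, in trace norm, by at most
\[
R^{-k}\bigl(\|Y^kZ\tilde\rho_t^{1/2}\|_2\,\|Z'\tilde\rho_t^{1/2}\|_2+\|Z\tilde\rho_t^{1/2}\|_2\,\|Y^kZ'\tilde\rho_t^{1/2}\|_2\bigr).
\]
We have $L_v=O(Y)$ and $z_i=\varrho\,O(Y)$, while $Y\leq R$ on the range of $\tilde\rho_t$. Hence
\[
\|\mathcal E_t\|_1\leq\bigl(R^2+\kappa(R\varrho)^d\bigr)(C/R)^k\leq(1+k)R^2(C/R)^k .
\]
As $k\geq4$, the second estimate follows.

For the third, $\tilde\rho_t$ is a finite Fock matrix, so Duhamel's formula applies:
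\[
\rho_t-\tilde\rho_t=\Phi_t(\rho_0-\tilde\rho_0)+\int_0^t\Phi_{t-\tau}(\mathcal E_\tau)\,\mathrm d\tau .
\]
Each $\Phi_t$ contracts the trace norm, and $\frac{\mathrm d}{\mathrm dt}\Tr\tilde\rho_t=-\Tr\mathcal E_t$.
\end{proof}

\subsection{Comparison with a diffusion on the torus}

Let $2d/c_0\leq E\leq1/h$. We use the truncation with $k=c_0E$, and we measure the noise by
\[
\beta=\frac\kappa h\Bigl(\frac Eh\Bigr)^{(d-1)/2}=\Bigl(\frac E{E_\kappa}\Bigr)^{(d-1)/2}.
\]
Thus $\kappa\varrho^{d-1}\leq\beta h$. We say that an estimate holds \emph{at weak noise} if, for each sufficiently large $R$, it holds for all sufficiently small $h$ and $\beta$, uniformly in $E$ and $t$. Its constants may depend on $R$. Finitely many such estimates hold simultaneously. For any fixed $\Gamma>0$, Proposition~\ref{prop:truncation} gives, at weak noise,
\begin{equation}\label{eq:trunc}
\|\mathcal E_t\|_1\leq e^{-2\Gamma E},\qquad
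\|\rho_t-\tilde\rho_t\|_1+(1-\Tr\tilde\rho_t)\leq(1+t)e^{-2\Gamma E}.
\end{equation}

\begin{prop}\label{prop:comparison}
Fix $\Gamma>0$ and a bounded set $\mathcal P$ in a finite-dimensional space of real trigonometric polynomials on $\T$. Suppose that $\varphi\in\mathcal P$ and that $f\in C^\infty(\T)$ satisfies
\[
|f|\leq Ce^{\Gamma E},\qquad |\partial^\alpha f|\leq CE^{|\alpha|}e^{E\varphi}\quad(1\leq|\alpha|\leq d).
\]
Then, at weak noise,
\[
\Bigl|\frac{\mathrm d}{\mathrm dt}\langle f\rangle_t-\langle\Sc^*(f)\rangle_t\Bigr|\leq C\beta\,hE\,\langle e^{E\varphi}\rangle_t+Ce^{-\Gamma E}.
\]
\end{prop}
\begin{proof}
By~\eqref{eq:dynkin} and~\eqref{eq:trunc}, it suffices to bound $\kappa\langle\Nc^*(f)\rangle_t$. Put $g=e^{E\varphi/2}$ and $\xi=g\tilde\rho_t^{1/2}$, so that $\|\xi\|_2^2=\langle e^{E\varphi}\rangle_t$. By~\eqref{eq:comm},
\begin{equation}\label{eq:conj}
gzg^{-1}=z-\tfrac i2EJ\nabla\varphi .
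\end{equation}
Since $E\leq\varrho/c_0$, it follows that $gZ_\alpha g^{-1}=\varrho^{d-|\alpha|}O(Y^d)$. The Cauchy--Schwarz inequality in~\eqref{eq:noise} now gives
\[
\kappa|\langle\Nc^*(f)\rangle_t|\leq C\kappa\sum_\alpha E^{|\alpha|}\varrho^{d-|\alpha|}\|\xi\|_2\|Y^d\xi\|_2\leq C\beta hE\,\|\xi\|_2\|Y^d\xi\|_2 .
\]
Splitting at $Y=R$ and using $k\geq2d$, we have
\[
\|Y^d\xi\|_2\leq R^d\|\xi\|_2+R^{-k/2}\|Y^k\xi\|_2 .
\]
By~\eqref{eq:expweight} and Proposition~\ref{prop:truncation}, $\|\xi\|_2\leq\|Y^k\xi\|_2\leq e^{C'E}$ with $C'$ independent of $R$. For large $R$ we have $R^{-k/2}e^{2C'E}\leq e^{-\Gamma E}$, and the claim follows.
\end{proof}

\subsection{Barrier function and logical error}

The zeros of $U$ are the points of $\Lambda^\perp$, and they are nondegenerate minima. We can therefore fix $b>0$ such that
\begin{equation}\label{eq:b}
U\geq b\ \text{ on }\partial F,\qquad U\text{ has no critical value in }(0,b).
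\end{equation}
Put $B=b/s$. Define $\hat U=\min(U/s,B)$ on $F$ and $\hat U=B$ on $\T\setminus F$. This function is continuous and vanishes only at $0$. Since $U(y)\leq s|y|^2$, it satisfies $\hat U\leq|\theta|^2$.

Fix $0<\delta<\min(B,1)/6$. There are a trigonometric polynomial $w\geq0$ and a constant $c_\delta>0$ such that
\begin{equation}\label{eq:w}
|w-\hat U|\leq\frac\delta2,\qquad
\nabla U\cdot\nabla w-(1-\delta)s|\nabla w|^2\geq2c_\delta\ \text{ on }\{\delta\leq w\leq B-\delta\}.
\end{equation}
Indeed, flatten $\hat U$ smoothly above the level $B-\delta/4$, add $\delta/8$, and approximate the result in $C^1$. The second property holds because $\nabla w$ is close to $\nabla U/s$ on the set in question, where $\nabla U\neq0$.

By approximating a continuous derivative, we also choose a polynomial $\psi$ with $\psi(0)=0$ and
\begin{equation}\label{eq:psi}
\begin{gathered}
\psi'\leq1-\delta\ \text{ on }[0,B+1],\qquad \psi(x)\geq(1-2\delta)x\ \text{ on }[0,B-2\delta],\\
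\psi\leq-(B+1)\ \text{ on }[B-\delta,B+1].
\end{gathered}
\end{equation}
Our test function is
\[
f=\chi(w),\qquad \chi(x)=E\int_0^xe^{E\psi(x')}\,\mathrm dx' .
\]
It grows exponentially inside $F$ and is almost constant outside. More precisely,
\begin{equation}\label{eq:chi}
\begin{gathered}
0\leq\chi(x)\leq2e^{(1-\delta)Ex},\qquad \chi(B-2\delta)\geq c\,e^{(1-2\delta)(B-2\delta)E},\\
\max f\leq\chi(B-\delta)+2Ee^{-(B+1)E}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:flux}
At weak noise, $\langle f\rangle_0\leq Ce^{\delta E}$ and
\begin{equation}\label{eq:flux}
\frac{\mathrm d}{\mathrm dt}\langle f\rangle_t\leq-c_\delta hE\bigl\langle e^{E\psi(w)}\one_{\{\delta\leq w\leq B-\delta\}}\bigr\rangle_t+Ce^{\delta E}\tilde\mu_t(w<\delta)+Ce^{-(B+1)E}.
\end{equation}
Inequality~\eqref{eq:flux} remains true when $f$ and $w$ are translated by a vector of $\Lambda^\perp$.
\end{lemma}
\begin{proof}
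Take $\Gamma=B+1$. We have $f\leq2e^{\delta E}e^{(1-\delta)|\theta|^2/h}$, so the initial bound follows from Lemma~\ref{lem:init} and~\eqref{eq:trunc}.

Proposition~\ref{prop:comparison} applies with the trigonometric polynomial $\varphi=\psi(w)$. Using~\eqref{eq:diffusion}, $hE\leq1$ and $\psi'\leq1-\delta$, we obtain
\[
\frac{\mathrm d}{\mathrm dt}\langle f\rangle_t\leq hE\Bigl\langle e^{E\psi(w)}\bigl(-\nabla U\cdot\nabla w+(1-\delta)s|\nabla w|^2+Ch+C\beta\bigr)\Bigr\rangle_t+Ce^{-\Gamma E}.
\]
The inner bracket is bounded. By~\eqref{eq:w}, it is at most $-c_\delta$ on $\{\delta\leq w\leq B-\delta\}$ when $h$ and $\beta$ are small. The weight $e^{E\psi(w)}$ is at most $e^{\delta E}$ on $\{w<\delta\}$ and at most $e^{-\Gamma E}$ on $\{w>B-\delta\}$. This proves~\eqref{eq:flux}. The last assertion holds because $U_h$ is $\Lambda^\perp$-periodic.
\end{proof}

\begin{prop}\label{prop:upper}
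Put $C_0=2B+3$. At weak noise,
\[
\tilde\mu_t(w\geq B-2\delta)+\err(t)\leq C(1+t)\,e^{-(B-C_0\delta)E}.
\]
\end{prop}
\begin{proof}
Lemma~\ref{lem:flux} gives $\langle f\rangle_t\leq C(1+t)e^{\delta E}$. Markov's inequality and~\eqref{eq:chi} bound the first term. The second then follows from~\eqref{eq:trunc}, since $w\geq B-2\delta$ outside $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix $\delta$ with $C_0\delta\leq B/2$. Fix $R$, $h_0$ and $\beta_0\leq1$ such that Proposition~\ref{prop:upper} holds for $h\leq h_0$ and $\beta\leq\beta_0$. Apply it with
\[
E=\min\{1/h,\ \beta_0^{2/(d-1)}E_\kappa\}\geq cE_* .
\]
If this number is below $2d/c_0$, the theorem follows from $\err(t)\leq1$ by enlarging $C$. For $h=\kappa^{1/d}$ we have $E_*=\kappa^{-1/d}$.
\end{proof}

\section{Logical error of the square and hexagonal qubits}

In this section $V$ is the square or the hexagonal qubit.

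\subsection{Main results}

\begin{theorem}[Exact exponent at weak noise]\label{thm:sharp}
Let $B=1/\pi$ for the square qubit and $B=2/(\sqrt3\,\pi)$ for the hexagonal qubit. For every polynomial noise $\Nc$ and every $\omega\in(0,B)$, there exist $h_0,\beta_0>0$ such that
\[
t\,e^{-(B+\omega)/h}\leq\err(t)\leq t\,e^{-(B-\omega)/h}
\]
whenever $h\leq h_0$, $0\leq\kappa\leq\beta_0h^d$ and $h^{-2}\leq t\leq e^{(B-\omega)/h}$.
\end{theorem}

These are the exponents found in~\cite{sellem23} for $\kappa=0$. Thus noise of strength $o(h^d)$ does not change them.

Let $\Xi$ be the homogeneous part of degree $d-1$ of the polynomial vector $\Nc^*(z)$. It is a real vector field on $\R^2$, which we call the \emph{leading drift}. For photon loss $\Xi(y)=-y/2$, and for the Kerr effect $\Xi(y)$ is a nonzero multiple of $|y|^2Jy$.

\begin{theorem}[Optimal order of the exponent]\label{thm:converse}
Suppose that $\Xi\neq0$. There exist $h_0,C>0$ such that, for $h\leq h_0$ and $E_*\geq\log(1/h)$,
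\[
\max_{0\leq t\leq1/h}\err(t)\geq e^{-CE_*}.
\]
\end{theorem}

For Theorem~\ref{thm:sharp}, we show that $\theta$ passes the barrier of $U$ with the classical probability, and then apply~\eqref{eq:flux} in the neighbouring cell. For Theorem~\ref{thm:converse}, we follow the tail of the state in which the leading drift exceeds the restoring force.

\subsection{Barrier crossing at weak noise}

\begin{lemma}\label{lem:geometry}
For both qubits, $\Sigma$ is $s$ times the identity, and~\eqref{eq:b} holds with $b=sB$, where $B$ is as in Theorem~\ref{thm:sharp}. Moreover, there is $\ell\in\Lambda^\perp\setminus\Lambda$ such that $U(\ell/2)=b$ and $U<b$ on the rest of the segment $[0,\ell]$.
\end{lemma}
\begin{proof}
For the square qubit, $s=4\pi$ and $U=4-2\cos(2\sqrt\pi\theta_1)-2\cos(2\sqrt\pi\theta_2)$. Take $b=4$ and $\ell=(\sqrt\pi,0)$.

For the hexagonal qubit, $s=4\sqrt3\,\pi$. Write $V=\{\pm v_1,\pm v_2,\pm v_3\}$ with $v_1+v_2+v_3=0$, and put $x_i=v_i\cdot\theta$. Then
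\[
U=8-8\cos\tfrac{x_1}2\cos\tfrac{x_2}2\cos\tfrac{x_3}2,\qquad F=\{|x_i-x_j|\leq2\pi\ \text{ for all }i,j\}.
\]
Critical points solve $\sin x_1=\sin x_2=\sin x_3$, which gives the critical values $0$, $8$ and $9$. On the edge $x_1-x_2=2\pi$ we have $|x_3|\leq2\pi/3$ and $U=8+8\sin^2(x_3/4)\cos(x_3/2)\geq8$. Take $b=8$, and let $\ell$ have coordinates $(2\pi,-2\pi,0)$. Then $U(x\ell)=4(1-\cos2\pi x)$.
\end{proof}

In the rest of this subsection we take this value of $b$ and $E=1/h$, so that $\beta=\kappa/h^d$. For a piecewise $C^1$ path $y:[0,T]\to\T$, the Freidlin--Wentzell action is
\[
I=\frac1{4s}\int_0^T|\dot y+\nabla U(y)|^2\,\mathrm d\sigma .
\]

\begin{lemma}\label{lem:tube}
Let $y(0)=0$, let $\mathcal O$ be a neighbourhood of $y(T)$, and let $\delta>0$. There exists $r>0$ such that, at weak noise,
\[
\tilde\mu_{t+T/h}(\mathcal O)\geq e^{-(I+2\delta)E}\Bigl(\tilde\mu_t(|\theta|\leq r)-\frac18\Bigr).
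\]
\end{lemma}
\begin{proof}
Let $w_0\geq0$ be a trigonometric polynomial on $\T$ that vanishes only at $0$. For a constant $K$, put
\[
f_\sigma=\exp\bigl(E[a(\sigma)-Kw_0(\theta-y(\sigma))]\bigr),\qquad
a(0)=0,\quad \dot a=\frac{|\dot y+\nabla U(y)|^2}{4s}+\frac\delta T .
\]
Let $\zeta=-K\nabla w_0(\theta-y)$ and $\Gamma=I+\delta+1$. Proposition~\ref{prop:comparison} and~\eqref{eq:diffusion} give
\[
\frac{\mathrm d}{\mathrm d\tau}\langle f_{h\tau}\rangle_{t+\tau}\geq\Bigl\langle f_{h\tau}\bigl(\dot a-\zeta\cdot(\dot y+\nabla U(\theta))+s|\zeta|^2-Ch-C\beta\bigr)\Bigr\rangle_{t+\tau}-Ce^{-\Gamma E}.
\]
The terms in $\zeta$ add up to at least $-|\dot y+\nabla U(\theta)|^2/(4s)$. Hence there is $r_1>0$, independent of $K$, such that the inner bracket is nonnegative for $|\theta-y|\leq r_1$ when $h$ and $\beta$ are small. We may assume that $\mathcal O$ contains the closed ball of radius $r_1$ around $y(T)$.

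Choose $K$ so large that $f_\sigma\leq e^{-\Gamma E}$ for $|\theta-y(\sigma)|\geq r_1$. Then choose $r$ so that $Kw_0\leq\delta$ on $\{|\theta|\leq r\}$. Integration over $0\leq\tau\leq T/h$ gives
\[
e^{(I+\delta)E}\tilde\mu_{t+T/h}(\mathcal O)\geq e^{-\delta E}\tilde\mu_t(|\theta|\leq r)-CEe^{-\Gamma E},
\]
which implies the claim for small $h$.
\end{proof}

\begin{lemma}\label{lem:occupation}
Let $r>0$ and $\omega\in(0,B)$. At weak noise, for $1\leq t\leq e^{(B-\omega)E}$,
\[
\int_0^t\tilde\mu_\tau(|\theta|\leq r)\,\mathrm d\tau\geq t/2 .
\]
\end{lemma}
\begin{proof}
Construct $w$ and $f$ with $\delta$ so small that $\{w<3\delta\}\subset\{|\theta|\leq r\}$ and $C_0\delta<\omega$. We have $\psi\geq2\delta$ on $[3\delta,B-2\delta]$. Integrating~\eqref{eq:flux} and using $f\geq0$, we get
\[
\int_0^t\tilde\mu_\tau(3\delta\leq w\leq B-2\delta)\,\mathrm d\tau\leq Ct\,e^{-\delta E}.
\]
By Proposition~\ref{prop:upper} and~\eqref{eq:trunc}, both $\tilde\mu_\tau(w\geq B-2\delta)$ and $1-\tilde\mu_\tau(\T)$ tend to zero with $h$, uniformly for $\tau\leq t$.
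\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The upper bound is Proposition~\ref{prop:upper} with $C_0\delta<\omega$.

For the lower bound, let $\delta$ be small. Choose $y_-$ on the segment $[0,\ell/2]$ with $\hat U(y_-)=B-3\delta$, and put $y_+=\ell-y_-$. By Lemma~\ref{lem:geometry}, $|y_+-y_-|\to0$ as $\delta\to0$. By~\eqref{eq:b}, the flow of $-\nabla U$ from $y_-$ stays in $F$ and tends to $0$. Stop it at a point within distance $\delta$ of $0$.

Consider the path that goes straight from $0$ to this point, follows the reversed flow to $y_-$, and goes straight to $y_+$. The straight pieces have unit speed, and the reversed flow has action at most $U(y_-)/s$. Hence
\[
I\leq B+C(\delta+|y_+-y_-|),
\]
with $C$ independent of $\delta$. Fix $\delta$ so small that
\begin{equation}\label{eq:delta}
(1-2\delta)(B-4\delta)-I-2\delta\geq-\omega/4,\qquad (C_0+1)\delta\leq\omega/2 .
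\end{equation}

Let $w_\ell=w(\cdot-\ell)$ and $f_\ell=f(\cdot-\ell)$. Since $\hat U$ is even, the set $\mathcal O=\{B-4\delta<w_\ell<B-2\delta\}$ is a neighbourhood of $y_+$. For $t$ in the stated range, Lemmas~\ref{lem:tube} and~\ref{lem:occupation} give
\[
\int_0^t\tilde\mu_\tau(\mathcal O)\,\mathrm d\tau\geq\frac38\Bigl(t-\frac Th\Bigr)e^{-(I+2\delta)E}\geq\frac t4\,e^{-(I+2\delta)E}.
\]
On $\mathcal O$ we have $\psi(w_\ell)\geq(1-2\delta)(B-4\delta)$. The set $\{w_\ell<\delta\}$ lies outside $F$, so Proposition~\ref{prop:upper} bounds its measure by $Ce^{-(\omega-C_0\delta)E}$. Integrating~\eqref{eq:flux} for $f_\ell$ and using~\eqref{eq:delta}, we obtain
\[
\langle f_\ell\rangle_0-\langle f_\ell\rangle_t\geq ct\,e^{-\omega E/4}-Ct\,e^{-\omega E/2}.
\]
On the other hand, $f_\ell\geq\chi(B-\delta)$ on $F$. By~\eqref{eq:chi},
\[
\langle f_\ell\rangle_0-\langle f_\ell\rangle_t\leq\max f-\chi(B-\delta)\tilde\mu_t(F)\leq2e^{BE}\bigl(1-\tilde\mu_t(F)\bigr)+2Ee^{-(B+1)E}.
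\]
For small $h$, it follows that $1-\tilde\mu_t(F)\geq ct\,e^{-(B+\omega/4)E}$. By~\eqref{eq:trunc} with $\Gamma=B+1$, the same bound holds for $\err(t)$ with a smaller $c$.
\end{proof}

\subsection{Drift of the tail at strong noise}

Fix $y_0$ with $\Xi(y_0)\neq0$. Since $\Lambda=2\Lambda^\perp$, a neighbourhood of the closed cell $F$ embeds in $\T$. Extending a linear function and approximating it in $C^1$, we find a real trigonometric polynomial $\varphi$ such that
\[
\Xi(y_0)\cdot\nabla\varphi\geq1\quad\text{on a neighbourhood }F'\text{ of }\overline F .
\]
Let $\delta\in(0,1)$ and $K,\lambda\geq1$ be constants to be chosen, and let $\kappa>0$. In this subsection, define $r$, $E$, $k$ and $\varrho$ by
\[
\kappa r^{d-1}=\lambda h,\qquad E=hr^2=\lambda^{2/(d-1)}E_\kappa,\qquad k=KE,\qquad \varrho=\delta r .
\]
We assume that $h$ is small and that
\begin{equation}\label{eq:range}
E\geq\log(1/h),\qquad \nu=k/\varrho=K\sqrt{hE}/\delta\leq\delta .
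\end{equation}
In particular $hr=\sqrt{hE}\leq1$.

Let $|y\rangle=T_y|0\rangle$ denote a coherent state. The function $y\mapsto\|(\langle y|\otimes1)\Omega\|$ is $\Lambda$-periodic and not identically zero. We can therefore choose $y$ within a bounded distance of $ry_0$ such that this function is at least $c$ at $e^{-\Delta}y$. Put
\[
Y_y=T_yYT_y^\dagger,\qquad g=e^{E\varphi/2},\qquad G=Y_y^{-k}g .
\]
Lemma~\ref{lem:calculus} and~\eqref{eq:expweight} hold with $Y_y$ and $z-y$ in place of $Y$ and $z$. In the next two lemmas, $c$ and $C$ are independent of $\delta$, $K$ and $\lambda$.

\begin{lemma}\label{lem:growth}
Under~\eqref{eq:range},
\[
\Lc^*(G^\dagger G)\geq hE\,G^\dagger\Bigl(\lambda\,\Xi(y_0)\cdot\nabla\varphi-C\bigl(\lambda\delta+K^2\delta^{-2}\bigr)Y_y^d\Bigr)G .
\]
\end{lemma}
\begin{proof}
Let $X=Y_y^{-2k}$, so that $G^\dagger G=gXg$. By Lemma~\ref{lem:calculus}, $X_v$ and $[X,p_v]$ are $\nu\,O(Y_y^{-2k})$, while $X_v+X_{-v}$ and $[p_v,[p_v,X]]$ are $\nu^2O(Y_y^{-2k})$. Also $hp_v=hr\,O(Y_y)$ and $hr\leq\nu$. Formula~\eqref{eq:adjoint} gives
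\[
\Sc^*(X)=\nu^2O(Y_y^{2-2k})=hE\,K^2\delta^{-2}\,O(Y_y^{2-2k}).
\]
By~\eqref{eq:conj}, conjugation by $g^{\pm1}$ changes $L_v$ and $L_v^\dagger$ by $hE\,O(1)$. Since $L_v=O(Y_y)$, we get
\[
g^{-1}\Sc^*(gXg)g^{-1}=\Sc^*(X)+hE\,O(Y_y^{1-2k}).
\]

For the noise, \eqref{eq:conj} and Lemma~\ref{lem:calculus} give
\[
gzg^{-1}=ry_0+\delta r\,O(Y_y),\qquad GzG^{-1}=gzg^{-1}+\delta E\,O(1).
\]
The operator $\Nc^*(G^\dagger G)$ is a sum of terms $Q'^\dagger G^\dagger GQ$ with $\deg Q+\deg Q'\leq d$. Each equals $G^\dagger(GQ'G^{-1})^\dagger(GQG^{-1})G$. By the second relation,
\[
\Nc^*(G^\dagger G)=G^\dagger\Bigl(g^{-1}\Nc^*(g^2)g^{-1}+\delta Er^{d-1}O(Y_y^d)\Bigr)G .
\]
By~\eqref{eq:noise}, the first relation and $E\leq\delta r$,
\[
g^{-1}\Nc^*(g^2)g^{-1}=\sum_\alpha\bigl(g^{-2}\partial^\alpha g^2\bigr)\,gZ_\alpha g^{-1}
=Er^{d-1}\Bigl(\Xi(y_0)\cdot\nabla\varphi+\delta\,O(Y_y^d)\Bigr).
\]
Since $\kappa r^{d-1}=\lambda h$ and $d\geq2$, the claim follows.
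\end{proof}

\begin{lemma}\label{lem:local}
Under~\eqref{eq:range}, we have $\|G\|^2\leq e^{CE}$, $\|G\Omega_h\|^2\geq e^{-CE}$, and
\[
G^\dagger\one_{\T\setminus F'}G\leq e^{CE}\bigl(\one_{\T\setminus F}+e^{-ck}\bigr).
\]
\end{lemma}
\begin{proof}
The first bound holds because $Y_y\geq1$. For the second, we use
\[
e^{-\Delta N}|y\rangle=e^{-(1-e^{-2\Delta})|y|^2/4}\,|e^{-\Delta}y\rangle .
\]
By the choice of $y$ and Lemma~\ref{lem:init}, some unit vector $\xi=|y\rangle\otimes\xi'$ satisfies $|\langle\xi,\Omega_h\rangle|\geq ch^{1/2}e^{-CE}$. As $Y_y\xi=\xi$, estimate~\eqref{eq:expweight} gives
\[
|\langle\xi,\Omega_h\rangle|\leq\|Y_y^kg^{-1}\xi\|\,\|G\Omega_h\|\leq e^{CE}\|G\Omega_h\|.
\]
The second bound follows, since $h\geq e^{-E}$.

For the third, $Y^{-k}$ is the average of $e^{-xN/\varrho^2}$ over a Gamma variable $x$ of shape $k/2$ and scale $1$. The event $x>2k$ has probability at most $2^{k/2}e^{-k}$. For $x\leq2k$, expand $e^{-xN/\varrho^2}$ by~\eqref{eq:weyl}. Since $x/\varrho^2\leq2/k$, the translations of length at least $\operatorname{dist}(F,\T\setminus F')$ have total weight at most $Ce^{-ck}$. Conjugation by $T_y$ only adds phases. Thus $\|\one_{\T\setminus F'}Y_y^{-k}\one_F\|\leq Ce^{-ck}$. This proves the claim, because $g$ commutes with $\one_F$.
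\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
We first work under~\eqref{eq:range}. We have
\[
\Xi(y_0)\cdot\nabla\varphi\geq1-C\one_{\T\setminus F'},\qquad
G^\dagger Y_y^dG\leq2^dG^\dagger G+2^{d-2k}g^2 .
\]
Fix $\delta$ with $2^dC\delta\leq1/4$, where $C$ is the constant of Lemma~\ref{lem:growth}. Whenever $\lambda\geq2^{d+2}CK^2\delta^{-2}$, the two lemmas give
\begin{equation}\label{eq:subsolution}
\Lc^*(G^\dagger G)\geq\frac{\lambda hE}2\Bigl(G^\dagger G-e^{C_1E}\bigl(\one_{\T\setminus F}+e^{-c_1KE}\bigr)\Bigr),
\end{equation}
together with $\|G\|^2\leq e^{C_1E}$ and $\|G\Omega_h\|^2\geq e^{-C_1E}$. Here $c_1$ and $C_1$ are independent of $K$ and $\lambda$. Put $\Gamma=2C_1+1$. Fix $K\geq\max(1,\Gamma/c_1)$, and then fix $\lambda\geq2\Gamma$ as above.

Condition~\eqref{eq:range} now holds whenever $\log(1/h)\leq E_\kappa\leq c_2/h$, for a small constant $c_2$. We also choose $c_2$ so that $E\leq c_0/h$ in this range. If $E_\kappa>c_2/h$, the theorem follows from the bound $\err(0)\geq e^{-C/h}$ of Lemma~\ref{lem:init}. So assume $E_\kappa\leq c_2/h$.

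Apply Proposition~\ref{prop:truncation} with the pair $(E,r)$ in the role of $(k,\varrho)$. For fixed $R$, its hypothesis holds for small $h$, because $\kappa(Rr)^{d-2}=\lambda R^{d-2}h/r$ and $r\geq h^{-1/2}$. Since $1/h\leq e^E$, we can fix $R$ such that
\[
h^{-1}\|\mathcal E_t\|_1+\|\rho_t-\tilde\rho_t\|_1\leq e^{-\Gamma E},\qquad 0\leq t\leq1/h .
\]

Suppose that $\err(t)\leq e^{-\Gamma E}$ on $[0,1/h]$, and put $x(t)=\langle G^\dagger G\rangle_t$. Then $\tilde\mu_t(\T\setminus F)\leq2e^{-\Gamma E}$. By~\eqref{eq:dynkin} and~\eqref{eq:subsolution},
\[
\dot x\geq\frac{\lambda hE}2\bigl(x-4e^{-(C_1+1)E}\bigr),\qquad x(0)\geq e^{-C_1E}-e^{-(C_1+1)E}.
\]
For small $h$, Gr\"onwall's inequality gives $x(1/h)\geq\frac12e^{(\Gamma-C_1)E}>e^{C_1E}$. This contradicts $\|G\|^2\leq e^{C_1E}$. Hence $\err(t)>e^{-\Gamma E}$ for some $t\leq1/h$, and $E=\lambda^{2/(d-1)}E_*$.
\end{proof}

\begin{remark}\normalfont
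Let $\gamma_L=\sup_{t\geq0}\err(t)/(1+t)$. Under the hypotheses of Theorem~\ref{thm:converse}, our two bounds give $\log(1/\gamma_L)\asymp E_*$. For photon loss this reads
\[
\log(1/\gamma_L)\asymp\min\{1/h,\ h^3/\kappa^2\}.
\]
For quadrature noise the exponent is of order $\min\{1/h,\,h/\kappa\}$ by~\cite{sellem23}. So photon loss is much more harmful than quadrature noise when $\kappa\gg h^2$.
\end{remark}

\begin{remark}\normalfont
Theorem~\ref{thm:converse} concerns times up to $1/h$ and does not determine the constant in the exponent. It does not cover pure dephasing, for which $\Xi=0$. Theorems~\ref{thm:upper} and~\ref{thm:sharp} do cover dephasing.
\end{remark}

\end{document}
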